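\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thma}{Theorem}
\newtheorem{thmas}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\vphi}{\varphi}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfH}{\mathsf{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
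\DeclareMathOperator{\Int}{int}
\let\Re\relax\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Nesting of double-dimer loops: short proofs]{Nesting of double-dimer loops: short proofs of the central limit theorem and of the convergence to the $\CLE(4)$ nesting field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{dimer model, nesting field, conformal loop ensemble, Hilbert matrix}

\begin{abstract}
Let $N_\delta(x)$ be the number of double-dimer loops around a point $x$ on the half-plane square lattice of mesh $\delta$. Basok and Izyurov proved that $N_\delta(x)$ is asymptotically Gaussian, found its mean and variance up to bounded errors, and proved that $N_\delta-\EE N_\delta$ converges to the nesting field of $\CLE(4)$. We give short proofs of these results. The first rests on the fact that $N_\delta(x)$ has exactly the law of a sum of independent Bernoulli variables. The second rests on a covariance bound for squared height increments, which needs only the decay of the inverse Kasteleyn matrix. It gives convergence in $H^{-\nu}_\loc$ for all $\nu>0$, where the original result required $\nu>1$.
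\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two independent dimer covers of a planar graph, drawn together, form disjoint loops and doubled edges. On the square lattice with Temperleyan boundary conditions, these loops are the level lines of a height function that converges to the Gaussian free field \cite{Ken00,Ken01}. Kenyon predicted that the loops themselves converge to the nested conformal loop ensemble $\CLE_4$ \cite{SW}. Their homotopy classes relative to finitely many punctures were shown to converge by Kenyon, Dub\'edat, Basok--Chelkak and Bai--Wan \cite{Ken14,Dub,BC,BW}. Convergence as curves is the subject of the recent preprints \cite{OAI,Li1,Li2}.

These results describe macroscopic loops. The number of loops around a point involves all scales down to the mesh, so its study needs further estimates. Let $\CC^+=\{\Im z>0\}$, and let $N_\delta(x)$ be the number of double-dimer loops in $\CC^+_\delta=\CC^+\cap\delta\ZZ^2$ that surround $x$. Basok and Izyurov \cite{BI} proved two theorems about $N_\delta$, and we give simpler proofs of both. The first concerns a single point.

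\begin{thma}\label{thm:1}
Fix $v\in\CC^+$ and put $\mu_\delta=\EE N_\delta(v)$, $\sigma_\delta^2=\Var N_\delta(v)$. As $\delta\to0+$,
\begin{enumerate}
\item $\mu_\delta=-\frac1{\pi^2}\log\delta+O(1)$;
\item $\sigma_\delta^2=-\frac2{3\pi^2}\log\delta+O(1)$;
\item $(N_\delta(v)-\mu_\delta)/\sigma_\delta$ converges in distribution to $\mathcal N(0,1)$. The Kolmogorov distance between the two laws is $O(|\log\delta|^{-1/2})$.
\end{enumerate}
\end{thma}

The second concerns the random distribution $\vphi_\delta=N_\delta-\EE N_\delta$. Its continuum counterpart is the \emph{nesting field} $\vphi$ of Miller, Watson and Wilson \cite{MWW}. This is the limit, as $r\to0$, of the centered number of $\CLE_4$ loops in $\CC^+$ that surround the disc $B(x,r)$.

\begin{thma}\label{thm:2}
For every $\nu>0$, the fields $\vphi_\delta$ converge to $\vphi$ in distribution in $H^{-\nu}_\loc(\CC^+)$ as $\delta\to0+$.
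\end{thma}

In \cite{BI}, Theorem~\ref{thm:1} is stated without a rate, and Theorem~\ref{thm:2} for $\nu>1$. The central limit theorem is proved there by constructing and estimating inverse Kasteleyn operators with monodromy around one and two punctures. The other assertions use an approximate Wick rule for heights at possibly coinciding points, moment bounds from $\mathrm{SL}_2$ determinants, and an adaptation of the coupling arguments of \cite{MWW}. We need none of these steps.

For Theorem~\ref{thm:1} we look at the column of $n$ edges below $v$. Its correlation kernel is a simple transform of a self-adjoint involution. This gives $\EE z^{N_\delta(v)}=\det(I+(z-1)Q)$ for an explicit $n\times n$ matrix $0\le Q\le\frac12$. So $N_\delta(v)$ is a sum of independent Bernoulli variables, and it remains to compute $\Tr Q$ and $\Tr Q^2$.

For Theorem~\ref{thm:2} the difficulty is to show that small loops contribute little, uniformly in $\delta$. The number of loops separating $x$ from $x+\zeta$ is the conditional expectation, given the loops, of the squared height increment between these points. Conditioning reduces variance, so it suffices to decorrelate two squared increments. In the determinant expressing their covariance, every term can be bounded in absolute value by Hilbert's inequality, and no cancellation is needed. To identify the limit, we average the cutoff over a long range of scales. This replaces the coupling arguments by the monotonicity of the number of loops around a disc.

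Several ideas come from earlier work. From \cite{BI} we take the link between $N_\delta$ and the characteristic function of the height, the comparison of $N_\delta$ with the squared height, the regularization by loops around two nearby points, and the passage to the limit at a fixed cutoff by truncation and moments. Computing height moments along separate paths is Kenyon's method \cite{Ken00}. The free-fermion structure of a column goes back to Lieb \cite{Lieb} and is also used in \cite{OAI}. Gaussian limits and Bernoulli decompositions are classical for counts of determinantal points \cite{CL,HKPV}, and a product formula for double-dimer loops around a cylinder appears in \cite[Section~9]{Ken14}. Decorrelating two points by conditioning on $\CLE$ loops that separate them is the method of \cite{MWW}.

We use no lemma of \cite{BI}. Theorem~\ref{thm:1} needs only the standard description of the dimer measure, recalled in Section~\ref{sec:height}. Theorem~\ref{thm:2} also needs, as it does in \cite{BI}, the existence of $\vphi$, basic facts about $\CLE_4$, and the convergence of homotopy classes for fixed punctures. These published inputs are stated in Section~\ref{sec:inputs}. None of them says anything about small discrete loops.

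\subsection*{Organization of the paper}
Section~\ref{sec:height} relates loop counts to heights and proves the covariance bound. Section~\ref{sec:clt} proves Theorem~\ref{thm:1}, and Section~\ref{sec:field} proves Theorem~\ref{thm:2}. Throughout, $C$ denotes a constant that may change from line to line. It is absolute unless a dependence is indicated.

\section{Height function, loop counts and a covariance bound}\label{sec:height}

The dimer measure on $\CC^+_\delta$ is the local limit of the uniform measures on finite Temperleyan domains that exhaust $\CC^+_\delta$, with roots going to infinity. Let $D_1,D_2$ be independent samples. Almost surely their union has no infinite path \cite[Lemma~26]{Dub}. Let $\Ll_\delta$ be the collection of its unoriented loops, and let $N_\delta(x,y)$ be the number of those surrounding both $x$ and $y$. We regard functions of faces as functions on $\CC$ that are constant on the half-open lattice squares. Loop counts vanish on the outer face $\{\Im z<\delta\}$.

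To describe the measure, take $\delta=1$ and call $m+ij$ black if $m+j$ is even. The Kasteleyn weight of an edge with black end $b$ and white end $w$ is $b-w$. In the full plane the inverse Kasteleyn matrix is $\sfc(b-w)$, where
\begin{equation}\label{eq:c}
\sfc(m+ij)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{e^{i(m\omega+j\theta)}}{2i\sin\omega-2\sin\theta}\,d\omega\,d\theta,
\qquad |\sfc(u)|\le\frac C{|u|};
\end{equation}
see \cite{Ken97,Ken02}. In the half-plane, the inverse that vanishes at infinity is obtained by reflection, and it governs the local statistics \cite[Section~5.4]{Dub}. That is, for distinct edges,
\begin{equation}\label{eq:det}
\PP[e_1,\dots,e_k\in D_1]=\det[L(e_p,e_q)]_{p,q=1}^k,
\end{equation}
where, for $e=bw$ and $e'=b'w'$,
\begin{equation}\label{eq:L}
L(e,e')=(b-w)\bigl(\sfc(b-w')-(-1)^{\Im b}\,\sfc(\bar b-w')\bigr).
\end{equation}
Since $|\bar b-w'|\ge|b-w'|\ge1$, we have
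\begin{equation}\label{eq:decay}
|L(e,e')|\le\frac C{1+|z-z'|}\qquad\text{for all points }z\in e,\ z'\in e'.
\end{equation}

\subsection{Loop counts in terms of heights}

Put $\xi_e=\indic[e\in D_1]-\PP[e\in D_1]$. The centered height $h_{\delta,1}$ vanishes on the outer face, and increases by $\xi_e$ when $e$ is crossed with its black end on the left. It is well defined because the $\xi_e$ sum to zero around each vertex. Define $h_{\delta,2}$ from $D_2$ in the same way. Then
\begin{equation}\label{eq:signs}
h_\delta:=h_{\delta,1}-h_{\delta,2}=\sum_{\gamma\in\Ll_\delta}s_\gamma\indic_{\Int\gamma},
\end{equation}
where $s_\gamma=\pm1$ records which half of the edges of $\gamma$ belongs to $D_1$. Every loop around $x$ uses an edge below $x$, so $N_\delta(x)\le|\Im x|/\delta$.

Given $\Ll_\delta$, the signs are independent and uniform. Indeed, fix a lattice cycle $\gamma$, and exchange $D_1$ and $D_2$ on $\gamma$ whenever $\gamma\in\Ll_\delta$. This local involution preserves the finite-volume measures, hence their limit. It keeps $\Ll_\delta$ and flips only $s_\gamma$.

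\begin{lemma}\label{lem:loops}
For $t\in\RR$, $x,y\in\CC$ and compact $K\subset\CC$,
\begin{align}
\EE(\cos t)^{N_\delta(x)}&=\bigl|\EE e^{ith_{\delta,1}(x)}\bigr|^2,\label{eq:cos}\\
\EE[h_\delta(x)h_\delta(y)\mid\Ll_\delta]&=N_\delta(x,y),\label{eq:condmean}\\
\Var\Bigl[\int_Kh_\delta^2\Bigm|\Ll_\delta\Bigr]&=2\iint_{K\times K}N_\delta(x,y)\bigl(N_\delta(x,y)-1\bigr)\,dx\,dy.\label{eq:condvar}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:signs}, both sides of \eqref{eq:cos} equal $\EE e^{ith_\delta(x)}$, and \eqref{eq:condmean} is immediate. Up to a function of $\Ll_\delta$, the integral $\int_Kh_\delta^2$ equals $2\sum s_\gamma s_{\gamma'}|K\cap\Int\gamma\cap\Int\gamma'|$, summed over unordered pairs of distinct loops. The products $s_\gamma s_{\gamma'}$ are orthonormal, so the conditional variance is
$4\sum|K\cap\Int\gamma\cap\Int\gamma'|^2=4\iint_{K\times K}\binom{N_\delta(x,y)}2\,dx\,dy$.
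\end{proof}

\subsection{Covariance of squared increments}

We use a form of \eqref{eq:det} that allows repeated edges. It is the usual Wick formula for fermions.

\begin{lemma}\label{lem:moments}
Let $e_1,\dots,e_k$ be any edges, and put $M_{pq}=L(e_p,e_q)-\indic[p>q,\ e_p=e_q]$. Then
$\EE[\xi_{e_1}\cdots\xi_{e_k}]=\det\bigl[M_{pq}\indic[p\ne q]\bigr]_{p,q=1}^k$.
\end{lemma}

\begin{proof}
Suppose that $p<q$ are consecutive occurrences of the same edge. Column $q$ of $M$ minus column $p$ is then the $q$-th basis vector, so deleting row and column $q$ does not change $\det M$. By \eqref{eq:det} and induction, $\det M=\PP[e_1,\dots,e_k\in D_1]$, and likewise for every principal minor. Now expand $\prod_p(\indic[e_p\in D_1]-M_{pp})$ and take expectations. The result is the expansion of $\det(M-\mathrm{diag}(M_{pp}))$ in principal minors of $M$.
\end{proof}

Write $\nabla_\zeta h(x)=h(x+\zeta)-h(x)$. Recall Hilbert's inequality: the matrix $[(1+r+r')^{-1}]_{r,r'\ge0}$ has operator norm at most $\pi$ on $\ell^2$.

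\begin{prop}\label{prop:cov}
Let $\alpha\in(0,1)$, $\delta>0$ and $\zeta\in\CC\setminus\{0\}$. For almost all $(x,y)\in\CC^2$,
\[
\bigl|\Cov\bigl((\nabla_\zeta h_\delta(x))^2,(\nabla_\zeta h_\delta(y))^2\bigr)\bigr|\le C_\alpha\Bigl(\frac{|\zeta|+\delta}{d}\Bigr)^{\alpha},
\]
where $d$ is the distance between the parallel lines $x+\RR\zeta$ and $y+\RR\zeta$.
\end{prop}

\begin{proof}
By scaling, take $\delta=1$. Put $X=\nabla_\zeta h_{\delta,1}(x)$ and $Y=\nabla_\zeta h_{\delta,1}(y)$. Since $h_{\delta,1}$ and $h_{\delta,2}$ are independent, centered and equally distributed, the covariance in question is
\begin{equation}\label{eq:single}
2\Cov(X^2,Y^2)+4(\EE XY)^2.
\end{equation}

\emph{Four paths.} Let $\mathbf n$ be the unit normal to $\zeta$ that points from the line of $x$ to the line of $y$. For $p=1,2$, let $l_p$ be the two-segment path from $x$ to $x+\zeta$ with corner $x+\zeta/2-p|\zeta|\mathbf n$. Let $l_{p+2}$ be the two-segment path from $y$ to $y+\zeta$ with corner $y+\zeta/2+p|\zeta|\mathbf n$. For $z\in l_p$, let $\tau(z)\le2|\zeta|$ be the distance from $z$ to the line through the ends of $l_p$. Call a pair of indices \emph{mixed} if one lies in $\{1,2\}$ and the other in $\{3,4\}$. For $z\in l_p$ and $z'\in l_q$,
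\begin{equation}\label{eq:sep}
|z-z'|\ge\begin{cases}d+\tau(z)+\tau(z')&\text{if $(p,q)$ is mixed},\\ \frac1{11}(\tau(z)+\tau(z'))&\text{whenever }p\ne q.\end{cases}
\end{equation}
The first bound follows by projecting on $\mathbf n$. For the second it suffices to treat $(p,q)=(1,2)$. These paths are the graphs of $2g$ and $4g$ for the $1$-Lipschitz function $g(t)=\min(t,|\zeta|-t)$. Hence $|\tau(z')-2\tau(z)|\le4|z-z'|$. Also $|\tau(z')-\tau(z)|\le|z-z'|$, so $\tau(z)\le5|z-z'|$ and $\tau(z')\le6|z-z'|$.

For almost all $(x,y)$, the paths avoid the vertices, and their ends and corners avoid the lattice lines. Let $P_p$ be the finite set of points where $l_p$ crosses an edge of the half-plane graph, and let $e(z)$ be the edge crossed at $z$. With deterministic signs $\epsilon_p(z)$, the sum $\sum_{z\in P_p}\epsilon_p(z)\xi_{e(z)}$ equals $X$ for $p=1,2$ and $Y$ for $p=3,4$. This remains true if a path enters the outer face.

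\emph{Two norm bounds.} For $p\ne q$ define a $P_p\times P_q$ matrix by
\[
T_{pq}(z,z')=\epsilon_p(z)\bigl(L(e(z),e(z'))-\indic[p>q,\ e(z)=e(z')]\bigr).
\]
By \eqref{eq:decay}, $|T_{pq}(z,z')|\le C/(1+|z-z'|)$. For each integer $r$, the part of $l_p$ where $\lfloor\tau\rfloor=r$ consists of at most two segments of length less than $2$. It therefore contains at most $C$ points of $P_p$. Group the points by $\lfloor\tau\rfloor$. Then \eqref{eq:sep} and Hilbert's inequality give $\|T_{pq}\|\le C$ for all $p\ne q$. For mixed pairs, \eqref{eq:sep} also bounds the Hilbert--Schmidt norm:
\[
\|T_{pq}\|_{\mathrm{HS}}^2\le C\sum_{0\le r\le2|\zeta|}\ \sum_{r'\ge0}\frac1{(1+d+r+r')^2}\le C\Theta,
\qquad \Theta:=\log\Bigl(1+\frac{2|\zeta|+1}d\Bigr).
\]

\emph{The expansion.} Lemma~\ref{lem:moments} gives $|\EE XY|=|\Tr T_{13}T_{31}|\le C\Theta$. It also expresses $\EE X^2Y^2$ as a signed sum over the nine permutations of $\{1,2,3,4\}$ without fixed points. A cycle $(p\,q\,\cdots\,u)$ contributes the factor $\Tr(T_{pq}\cdots T_{up})$. The permutation $(12)(34)$ gives exactly $\EE X^2\,\EE Y^2$. The other two products of transpositions involve only mixed pairs, so each gives at most $C\Theta^2$ in absolute value. Each of the six $4$-cycles involves at least two mixed pairs. Using the Hilbert--Schmidt norm for two such factors and the operator norm for the others, we bound its trace by $C\Theta$.

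Thus \eqref{eq:single} is at most $C(\Theta+\Theta^2)$ in absolute value. Finally, $\log(1+u)+\log^2(1+u)\le C_\alpha u^\alpha$ for all $u>0$.
\end{proof}

\begin{cor}\label{cor:var}
Let $K\subset\CC$ be compact, let $f$ be a bounded real function supported in $K$, and let $\delta\le1$ and $\alpha\in(0,1)$. Then
\begin{gather}
\Var\int f\,(\nabla_\zeta h_\delta)^2\le C_K\|f\|_\infty^2(|\zeta|+\delta)^{1/2},\label{eq:varincr}\\
|\Cov(h_\delta(x)^2,h_\delta(y)^2)|\le C_{K,\alpha}|\Re(x-y)|^{-\alpha}\quad\text{for almost all }x,y\in K,\label{eq:covsq}\\
\Var\int f\,h_\delta^2\le C_K\|f\|_\infty^2.\label{eq:varsq}
\end{gather}
\end{cor}

\begin{proof}
The integral of $d^{-1/2}$ over $K\times K$ is bounded uniformly in the direction of $\zeta$, which gives \eqref{eq:varincr}. For the other two bounds take $\zeta=-iR$ with $R=1+\max_K|z|$, so that $\nabla_\zeta h_\delta=-h_\delta$ on $K$.
\end{proof}

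\section{Fluctuations of \texorpdfstring{$N_\delta(v)$}{N(v)} and the kernel on a column}\label{sec:clt}

In this section we prove Theorem~\ref{thm:1}. Rescale the lattice to mesh $1$, and let $m+in$ be the lower left corner of the face containing $v/\delta$. Then $\log n=-\log\delta+O(1)$. The vertical path from the outer face to this face crosses the edges $e_j=\{m+ij,\,m+1+ij\}$ with $1\le j\le n$. Hence
\begin{equation}\label{eq:column}
h_{\delta,1}(v)=\sum_{j=1}^n\epsilon_j\xi_{e_j},\qquad\epsilon_j=(-1)^{m+j}.
\end{equation}
We write $S$ for the diagonal matrix with entries $\epsilon_j$, on any index set.

\subsection{An involution and the Bernoulli decomposition}

Write $\hat g(j)=\frac1{2\pi}\int_0^{2\pi}e^{ij\theta}g(\theta)\,d\theta$, and put
\[
\sfa(\theta)=\frac{|\sin\theta|}{\sqrt{1+\sin^2\theta}},\qquad
\sfb(\theta)=\frac{\sgn(\sin\theta)}{\sqrt{1+\sin^2\theta}}.
\]

\begin{lemma}\label{lem:U}
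The matrix $U(j,k)=\epsilon_j\bigl(2L(e_j,e_k)-\indic[j=k]\bigr)$, $j,k\ge1$, is given by
\begin{equation}\label{eq:U}
U(j,k)=U_0(j,k)-(-1)^jU_0(-j,k),\qquad U_0(j,k)=\hat\sfb(j-k)-\epsilon_j\hat\sfa(j-k).
\end{equation}
It defines a self-adjoint operator on $\ell^2(\ZZ_{\ge1})$ with $U^2=I$.
\end{lemma}

\begin{proof}
For real $s\neq0$, the mean of $(s^2+\sin^2\omega)^{-1}$ over $\omega$ is $(|s|\sqrt{1+s^2})^{-1}$. So integrating over $\omega$ in \eqref{eq:c} gives
\[
\sfc(ij)=-\tfrac12\hat\sfb(j),\qquad\sfc(\pm1+ij)=\pm\tfrac12\bigl(\indic[j=0]-\hat\sfa(j)\bigr).
\]
The shift $\theta\mapsto\theta+\pi$ shows that $\hat\sfa$ vanishes at odd integers and $\hat\sfb$ at even ones. Define $e_j=b_jw_j$ as above for all $j\in\ZZ$. Then $b_j-w_k=i(j-k)-(\epsilon_j+\epsilon_k)/2$. Considering the two parities of $j-k$, we get
\[
2(b_j-w_j)\,\sfc(b_j-w_k)=\indic[j=k]-\hat\sfa(j-k)+\epsilon_j\hat\sfb(j-k).
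\]
Since $\bar b_j=b_{-j}$, formula \eqref{eq:U} follows from \eqref{eq:L}.

On $\ell^2(\ZZ)$ we have $U_0=B-SA$, where $A$ and $B$ are the convolutions with $\hat\sfa$ and $\hat\sfb$. These are commuting self-adjoint operators, and $A^2+B^2=I$ because $\sfa^2+\sfb^2=1$. By parity, $SA=AS$ and $SB=-BS$. Hence $U_0$ is self-adjoint and $U_0^2=I$.

The reflection $(Jg)(j)=(-1)^jg(-j)$ commutes with $S$. It commutes with $A$ and $B$ because $\sfa$ and $\sfb$ are invariant under $\theta\mapsto\pi-\theta$. So $U_0$ restricts to a self-adjoint involution of $\{g:Jg=-g\}$. By \eqref{eq:U}, $U$ is the matrix of this restriction in the orthonormal basis $(\indic_{\{j\}}-(-1)^j\indic_{\{-j\}})/\sqrt2$, $j\ge1$.
\end{proof}

Let $V=[U(j,k)]_{1\le j\le n<k}$ and $Q=\frac12VV^*$. Since $\|V\|\le1$, the eigenvalues $q_1,\dots,q_n$ of $Q$ lie in $[0,\frac12]$.

\begin{prop}\label{prop:bernoulli}
The variable $N_\delta(v)$ has the law of a sum of independent Bernoulli variables with means $q_1,\dots,q_n$.
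\end{prop}

\begin{proof}
Let $U_n=[U(j,k)]_{j,k\le n}$. The kernel of $e_1,\dots,e_n$ is $\frac12(I+SU_n)$, and Lemma~\ref{lem:U} gives $U_n^2=I-2Q$. By \eqref{eq:det},
\begin{align*}
\EE\prod_{j=1}^ne^{it\epsilon_j\indic[e_j\in D_1]}&=\det\bigl(I+\tfrac12(e^{itS}-I)(I+SU_n)\bigr)\\
&=\det e^{itS/2}\cdot\det\bigl(\cos\tfrac t2\,I+i\sin\tfrac t2\,U_n\bigr).
\end{align*}
Take the squared modulus. By \eqref{eq:cos}, \eqref{eq:column} and $U_n^*=U_n$,
\[
\EE(\cos t)^{N_\delta(v)}=\det\bigl(\cos^2\tfrac t2\,I+\sin^2\tfrac t2\,U_n^2\bigr)=\det\bigl(I+(\cos t-1)Q\bigr).
\]
So the polynomials $\EE z^{N_\delta(v)}$ and $\prod_j(1-q_j+q_jz)$ coincide.
\end{proof}

\subsection{Asymptotics of two traces}

\begin{lemma}\label{lem:traces}
We have $\Tr Q=\frac1{\pi^2}\log n+O(1)$ and $\Tr Q^2=\frac1{3\pi^2}\log n+O(1)$.
\end{lemma}

\begin{proof}
We first replace $V$ by its leading term. The functions $\sfa$ and $\sfb-\sgn\sin$ are continuous and piecewise smooth, so their Fourier coefficients are $O(j^{-2})$. In particular $\hat\sfb(j)=\frac{2i}{\pi j}\indic[j\text{ odd}]+O(j^{-2})$. Index the rows of $V$ by $r=n+1-j\in\{1,\dots,n\}$ and its columns by $u=k-n-1\ge0$. Then $k-j=r+u$ and $k+j\ge n+u$. So \eqref{eq:U} gives $|V-W|\le CF$ entrywise, where
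\[
W(r,u)=\frac2{\pi i}\,\frac{\indic[r+u\text{ odd}]}{r+u},\qquad F(r,u)=\frac1{(r+u)^2}+\frac1{n+u}.
\]
The trace norm $\|F\|_1$ is bounded uniformly in $n$. Indeed, the rows of the first summand have summable $\ell^2$ norms $O(r^{-3/2})$, and the second summand has rank one and norm $O(1)$. Also $|V|,|W|\le C\sfH$ entrywise, where $\sfH(r,u)=(r+u)^{-1}$ and $\|\sfH\|\le\pi$. Replacing one factor at a time, we get for $p=1,2$
\[
|\Tr(VV^*)^p-\Tr(WW^*)^p|\le C\Tr\bigl(F\sfH^*(\sfH\sfH^*)^{p-1}\bigr)\le C\|F\|_1\|\sfH\|^{2p-1}\le C.
\]

It thus suffices to treat $Q_0=\frac12WW^*$. Put
\[
\Lambda(r,r')=\int_0^\infty\frac{du}{(r+u)(r'+u)}=\frac{\log(r/r')}{r-r'}.
\]
Then $\Lambda(r,r)=1/r$, and $\Lambda(r,r')\le(rr')^{-1/2}$ by Cauchy--Schwarz. Comparing a monotone sum over every second $u$ with this integral, we obtain
\[
Q_0(r,r')=\frac{\indic[r\equiv r']}{\pi^2}\Lambda(r,r')+O\Bigl(\frac1{rr'}\Bigr),
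\]
where $\equiv$ is congruence modulo $2$. Summing over $r=r'$ gives the first claim.

Next let $g(t)=\Lambda(1,t)^2=(\log t)^2/(1-t)^2$. Since $\sum(rr')^{-3/2}<\infty$ and the diagonal contributes $O(1)$,
\[
\Tr Q_0^2=\frac2{\pi^4}\sum_{r=1}^n\frac1{r^2}\sum_{1\le r'<r,\ r'\equiv r}g(r'/r)+O(1).
\]
The function $g$ is decreasing, and $\int_0^1g=\sum_{k\ge1}k\int_0^1t^{k-1}\log^2t\,dt=\sum_{k\ge1}2k^{-2}=\pi^2/3$. So the inner sum is $\frac r2\cdot\frac{\pi^2}3+O(\log^2(2r))$, and the second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

By Proposition~\ref{prop:bernoulli}, $\mu_\delta=\Tr Q$ and $\sigma_\delta^2=\Tr Q-\Tr Q^2$. Lemma~\ref{lem:traces} gives (1) and (2). The third absolute central moment of a Bernoulli variable is at most its variance. The Berry--Esseen theorem therefore bounds the Kolmogorov distance in (3) by $C/\sigma_\delta$. \qed

\section{The discrete and the continuum nesting fields}\label{sec:field}

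We now prove Theorem~\ref{thm:2}. For nested $\CLE_4$ in a simply connected domain $\Omega\subsetneq\CC$, let $N_\Omega(x,y)$ count the loops surrounding $x$ and $y$, and let $N^B_\Omega(x,r)$ count those surrounding $B(x,r)$. We omit $\Omega$ when it is $\CC^+$.

For $T\ge1$, let $\rho_T$ be the law of $e^{-t+i\theta}$, where $t$ and $\theta$ are independent and uniform on $[T,2T]$ and $[0,2\pi]$. It has a bounded density supported in $\{|\zeta|\le e^{-T}\}$. Define
\[
\vphi^T_\delta(x)=\int\bigl(N_\delta(x,x+\zeta)-\EE N_\delta(x,x+\zeta)\bigr)\rho_T(d\zeta),
\]
and define $\vphi^T$ by the same formula with $N$ in place of $N_\delta$. Fix a real $f\in C_c^\infty(\CC^+)$. We always take $T$ so large that $B(x,2e^{-T})\subset\CC^+$ for $x\in\supp f$. After stating the inputs, we show that
\begin{enumerate}
\item $\vphi^T(f)\to\vphi(f)$ as $T\to\infty$ (Section~\ref{sec:cle});
\item $\vphi_\delta^T(f)\to\vphi^T(f)$ in law as $\delta\to0$ (Section~\ref{sec:fixed});
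\item $\vphi_\delta^T(f)$ is close to $\vphi_\delta(f)$ for large $T$ and small $\delta$ (Section~\ref{sec:discrete}).
\end{enumerate}

\subsection{Results from the literature}\label{sec:inputs}

Nested $\CLE_4$ is a conformally invariant collection of disjoint simple loops \cite{SW}. A fixed point $x$ almost surely lies on no loop and is surrounded by infinitely many. We write $\Omega_k(x)$ for the interior of the $k$-th of them. Given the first $k$ generations, the loops inside those of generation $k$ form independent nested ensembles. We use three further facts.

\begin{thmas}\label{thm:cle}
Nested $\CLE_4$ has the following properties.
\begin{enumerate}
\item There is a random element $\vphi$ of $H^{-3}_\loc(\CC^+)$, the nesting field, such that for each test function $f$, almost surely
\[
\vphi(f)=\lim_{r\to0}\int f(x)\bigl(N^B(x,r)-\EE N^B(x,r)\bigr)\,dx.
\]
\item Let $B(x,2r)\subset\Omega$. The number of loops around $x$ that meet $B(x,r)$ and are not contained in it is stochastically dominated by twice a geometric variable, whose parameter is absolute.
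\item If $\Phi:\Omega\to\DD$ is conformal with $\Phi(x)=0$, then $\EE N_\Omega(x,y)=-\pi^{-2}\log|\Phi(y)|$.
\end{enumerate}
\end{thmas}

Parts (1) and (2) are \cite[Theorem~1.1 and Corollary~2.4]{MWW}. Part (3) is the standard formula for the Green function that comes from the Miller--Sheffield coupling with the free field; see \cite{WP} or the paragraphs before \cite[Theorem~1.3]{MWW}. The value of its constant will play no role.

\begin{thmas}\label{thm:cyl}
For fixed distinct $z_1,\dots,z_k\in\CC^+$, the vector $(N_\delta(z_p,z_q))_{p<q}$ converges in law to $(N(z_p,z_q))_{p<q}$ as $\delta\to0$.
\end{thmas}

This is a special case of the convergence of cylindrical probabilities, obtained in \cite[Theorem~1]{Dub}, \cite[Corollaries~1.6 and~1.7]{BC} and \cite[Corollary~1.5]{BW}. That result gives convergence in law of the finite collection of homotopy classes of loops surrounding at least two of the $z_p$. Our vector is a function of this collection. We need no uniformity in the points and no tail bounds.

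\subsection{Averaged approximation of the \texorpdfstring{$\CLE_4$}{CLE(4)} nesting field}\label{sec:cle}

The two regularizations are compared through
\[
Y_\Omega(x,t)=\frac1{2\pi}\int_0^{2\pi}N_\Omega(x,x+e^{-t+i\theta})\,d\theta-N^B_\Omega(x,e^{-t})
\]
and its average $Z^T_\Omega(x)=\frac1T\int_T^{2T}Y_\Omega(x,t)\,dt$. Almost surely, only the loops described in Theorem~\ref{thm:cle}(2) with $r=e^{-t}$ contribute to $Y_\Omega(x,t)$, and each contributes between $0$ and $1$. So $y_0(t):=\EE Y_\DD(0,t)$ is bounded for $t\ge1$, and so is $c_T:=\frac1T\int_T^{2T}y_0(t)\,dt$. For the same reason,
\begin{equation}\label{eq:fourth}
\EE|Z^T_\Omega(x)-c_T|^4\le C\qquad\text{whenever }B(x,2e^{-T})\subset\Omega.
\end{equation}

\begin{lemma}\label{lem:forget}
For every $\Omega$ and $x\in\Omega$, we have $\EE Z^T_\Omega(x)-c_T\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Take $\Phi$ as in Theorem~\ref{thm:cle}(3) and put $t'=t-\log|\Phi'(x)|$. By the mean value property, the first term of $Y_\Omega(x,t)$ has expectation $t'/\pi^2$. In particular $\EE N^B_\DD(0,e^{-t})=t/\pi^2-y_0(t)$. Fix $\eta>0$. For all large $t$,
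\[
B(0,e^{-t'-\eta})\subset\Phi(B(x,e^{-t}))\subset B(0,e^{-t'+\eta}).
\]
The number of loops around a set decreases as the set grows. So conformal invariance gives
\[
y_0(t'+\eta)-\eta/\pi^2\le\EE Y_\Omega(x,t)\le y_0(t'-\eta)+\eta/\pi^2.
\]
Average over $t\in[T,2T]$. Since $y_0$ is bounded, a fixed shift of its argument changes its average by $O(1/T)$. Hence $\limsup_T|\EE Z^T_\Omega(x)-c_T|\le\eta/\pi^2$, and $\eta$ is arbitrary.
\end{proof}

\begin{prop}\label{prop:cle}
As $T\to\infty$, $\vphi^T(f)\to\vphi(f)$ in probability.
\end{prop}

\begin{proof}
By definition,
\[
\vphi^T(x)=\frac1T\int_T^{2T}\bigl(N^B(x,e^{-t})-\EE N^B(x,e^{-t})\bigr)\,dt+Z^T(x)-\EE Z^T(x).
\]
Tested against $f$, the first term tends to $\vphi(f)$ almost surely, by Theorem~\ref{thm:cle}(1). It remains to show that $\int f\,(Z^T-c_T)\to0$ in $L^2$. By \eqref{eq:fourth} and bounded convergence, it is enough to prove that $\EE\Pi_T\to0$ for distinct $x,y\in\supp f$, where $\Pi_T=(Z^T(x)-c_T)(Z^T(y)-c_T)$.

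Fix $k$. Let $G_T$ be the event that $\Omega_k(x)\ne\Omega_k(y)$ and that these domains contain $B(x,2e^{-T})$ and $B(y,2e^{-T})$ respectively. It depends only on the first $k$ generations. On $G_T$, these generations contribute nothing to $Z^T(x)$ or $Z^T(y)$. Given them, the two variables are therefore independent, with the laws of $Z^T_{\Omega_k(x)}(x)$ and $Z^T_{\Omega_k(y)}(y)$. Lemma~\ref{lem:forget}, \eqref{eq:fourth} and bounded convergence give $\EE[\Pi_T\indic_{G_T}]\to0$.

By \eqref{eq:fourth} and H\"older's inequality, $\EE[|\Pi_T|\indic_{G_T^c}]\le C\,\PP[G_T^c]^{1/2}$. As $T\to\infty$, we have $\PP[G_T^c]\to\PP[N(x,y)\ge k]$. This tends to $0$ as $k\to\infty$, because $\EE N(x,y)<\infty$.
\end{proof}

\subsection{Convergence of \texorpdfstring{$\vphi^T_\delta$ to $\vphi^T$}{the regularized fields}}\label{sec:fixed}

\begin{lemma}\label{lem:fixed}
For fixed $T$, $\vphi^T_\delta(f)\to\vphi^T(f)$ in law as $\delta\to0$.
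\end{lemma}

\begin{proof}
We have $\vphi^T_\delta(f)=I_\delta-\EE I_\delta$, where $I_\delta=\iint\kappa(x,y)N_\delta(x,y)\,dx\,dy$. Here $\kappa$ is bounded, independent of $\delta$, and supported in $K\times K$ for a compact $K\subset\CC^+$. Let $I^M_\delta$ be the same integral with $N_\delta$ replaced by $\min(N_\delta,M)$, for an integer $M\ge1$. Define $I_0$ and $I_0^M$ likewise from $\CLE_4$.

For fixed $M$ the variables $I^M_\delta$ are uniformly bounded. Their moments converge to those of $I_0^M$, by Fubini's theorem, Theorem~\ref{thm:cyl} and bounded convergence. So $I^M_\delta-\EE I^M_\delta\to I_0^M-\EE I_0^M$ in law.

For integers $j\ge0$ we have $j-\min(j,M)\le j(j-1)/M$. By \eqref{eq:condvar} and \eqref{eq:varsq},
\[
\EE|I_\delta-I^M_\delta|\le\frac{\|\kappa\|_\infty}{2M}\Var\int_Kh_\delta^2\le\frac{C_K\|\kappa\|_\infty}M
\]
for all $\delta\le1$. Also $\EE|I_0-I_0^M|\to0$ as $M\to\infty$, since $\EE N(x,y)$ is integrable on $K\times K$. Letting $M\to\infty$ proves the lemma.
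\end{proof}

\subsection{Averaged approximation of the double-dimer nesting field}\label{sec:discrete}

\begin{prop}\label{prop:discrete}
For $\delta\le1$, we have $\|\vphi_\delta(f)-\vphi^T_\delta(f)\|_{L^2(\PP)}\le C_f\,(e^{-T}+\delta)^{1/4}$.
\end{prop}

\begin{proof}
Put $\psi_\delta=h_\delta^2-\EE h_\delta^2$. By \eqref{eq:condmean},
\begin{gather}
\EE[\psi_\delta(x)\mid\Ll_\delta]=\vphi_\delta(x),\label{eq:psi}\\
\EE[(\nabla_\zeta h_\delta(x))^2\mid\Ll_\delta]=N_\delta(x)+N_\delta(x+\zeta)-2N_\delta(x,x+\zeta).\notag
\end{gather}
For $0<|\zeta|\le1$, put $f_\zeta=f(\cdot-\zeta)$ and
\[
R_\zeta=\int f(x)\bigl(N_\delta(x,x+\zeta)-\EE N_\delta(x,x+\zeta)\bigr)\,dx,\qquad\Delta_\zeta=\int f\,(\nabla_\zeta h_\delta)^2.
\]
The two identities give
\[
2\bigl(\vphi_\delta(f)-R_\zeta\bigr)=\EE\bigl[\Delta_\zeta-\EE\Delta_\zeta+\psi_\delta(f-f_\zeta)\bigm|\Ll_\delta\bigr].
\]
Conditional expectation is a contraction in $L^2$, and $\|f-f_\zeta\|_\infty\le C_f|\zeta|$. So \eqref{eq:varincr} and \eqref{eq:varsq} give $\|\vphi_\delta(f)-R_\zeta\|_{L^2}\le C_f(|\zeta|+\delta)^{1/4}$. Since $\vphi^T_\delta(f)=\int R_\zeta\,\rho_T(d\zeta)$, Minkowski's inequality finishes the proof.
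\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

By Proposition~\ref{prop:discrete} and Lemma~\ref{lem:fixed},
\[
\limsup_{\delta\to0}\bigl|\EE e^{i\vphi_\delta(f)}-\EE e^{i\vphi(f)}\bigr|\le C_fe^{-T/4}+\bigl|\EE e^{i\vphi^T(f)}-\EE e^{i\vphi(f)}\bigr|.
\]
The right side tends to $0$ as $T\to\infty$, by Proposition~\ref{prop:cle}. Since $f$ is arbitrary, the pairings of $\vphi_\delta$ with finitely many test functions converge jointly in law to those of $\vphi$.

It remains to prove tightness. The topology of $H^{-\nu}_\loc(\CC^+)$ is given by the seminorms $\|\chi u\|_{H^{-\nu}(\CC)}$ with real $\chi\in C_c^\infty(\CC^+)$. Fix $0<\alpha<\min(\nu,1)$. For a bounded real function $u$ of compact support, the inequality $(1+|k|^2)^{-\alpha}\le|k|^{-2\alpha}$ in Fourier space gives
\[
\|u\|_{H^{-\alpha}}^2\le C_\alpha\iint u(x)u(y)|x-y|^{2\alpha-2}\,dx\,dy.
\]
By \eqref{eq:psi}, Jensen's inequality and \eqref{eq:covsq}, for all $\delta\le1$,
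\[
\EE\|\chi\vphi_\delta\|^2_{H^{-\alpha}}\le\EE\|\chi\psi_\delta\|^2_{H^{-\alpha}}\le C_{\chi,\alpha}\iint_{(\supp\chi)^2}\frac{|x-y|^{2\alpha-2}}{|\Re(x-y)|^{\alpha}}\,dx\,dy.
\]
The integral is finite: in polar coordinates for $x-y$, its integrand is $r^{\alpha-1}|\cos\theta|^{-\alpha}$.

Choose cutoffs $\chi_k$ equal to $1$ on an exhausting sequence of compact subsets of $\CC^+$. By Rellich's theorem, every set $\{u:\|\chi_ku\|_{H^{-\alpha}}\le R_k\text{ for all }k\}$ is relatively compact in $H^{-\nu}_\loc(\CC^+)$. By Markov's inequality, the $R_k$ can be chosen so that this set contains $\vphi_\delta$ with probability arbitrarily close to $1$, uniformly in $\delta\le1$. So the family $(\vphi_\delta)$ is tight.

The Borel $\sigma$-algebra of a local Sobolev space is generated by the pairings with test functions. Hence every subsequential limit has the law of $\vphi$. In particular $\vphi\in H^{-\nu}_\loc(\CC^+)$ almost surely, and $\vphi_\delta\to\vphi$ in distribution in this space. \qed

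\end{document}
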